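\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator\sep{sep}
\DeclareMathOperator\gr{gr}
\newcommand\tv{\mathrm{TV}}
\newcommand\real{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cala{\mathcal{A}}
\newcommand\calb{\mathcal{B}}
\newcommand\calc{\mathcal{C}}
\newcommand\cale{\mathcal{E}}
\newcommand\calh{\mathcal{H}}
\newcommand\ap{\mathsf{S}}

\begin{document}

\title{Hopf-power Markov chains without commutativity:\\ Jordan blocks and mixing times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
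Diaconis, Pang and Ram built Markov chains from the $a$th power map of a combinatorial Hopf algebra and diagonalized them under commutativity or cocommutativity hypotheses. This paper removes those hypotheses. The eigenvalue $a^{-j}$ then has Jordan blocks of size at most $j+1$, and the Hopf algebra of signed permutations attains all of these bounds. The same argument confirms a prediction of Aguiar and Lauve about its antipode. Every Hopf-power chain of degree $n$ is shown to mix within $2\log_an+O(\log\log n)$ steps in total variation and $3\log_an+O(\log\log n)$ steps in separation. The constants $2$ and $3$ are best possible. The main tool is a theorem on long patterns in measures of small discrepancy.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\calh=\bigoplus_n\calh_n$ be a graded connected Hopf algebra with product $m$ and coproduct $\Delta$, and let $a\geq2$ be an integer. The \textit{Hopf power} $\Psi^a=m^{[a]}\Delta^{[a]}$ breaks an element into $a$ pieces and multiplies them together again. Diaconis, Pang and Ram \cite{DPR} showed that $a^{-n}\Psi^a$ often defines a Markov chain on a basis of $\calh_n$. They diagonalized this chain when $\calh$ is a polynomial algebra or a cocommutative free associative algebra. In both cases, $k$ steps of $\Psi^a$ amount to one step of $\Psi^{a^k}$. When $\calh$ is neither commutative nor cocommutative, diagonalizability and this power rule can both fail. The aim here is to find what replaces them. Two examples will show what can happen.

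\begin{example}[A free associative algebra and a sticky card]\label{ex11}
Let $\cala=\real\langle b,c_0,c_1,\dots\rangle$, with $\deg b=1$, $\deg c_j=j+1$, and
\begin{equation}\label{eqsticky}
\Delta(b)=b\otimes1+1\otimes b,\qquad
\Delta(c_j)=c_j\otimes1+\sum_{i=0}^j\frac{b^i}{i!}\otimes c_{j-i}.
\end{equation}
Read $b$ as a blank card, and $c_j$ as a marked card with $j$ blanks stuck on top of it. For $a=2$, the chain on the decks $b^ic_jb^{i'}$ runs as follows. Each loose card goes to a left or a right pile according to a coin toss. The stuck block is cut binomially; its top part goes left and the rest goes right. Blanks that are cut off from the marked card come loose. The left pile is then placed on the right pile.
\end{example}

\begin{example}[Colored permutations and the baker's map]\label{ex12}
Consider finite sets of points in the plane, no two on a horizontal or vertical line, with each point given one of $r$ colors. Remember only the colors and the horizontal and vertical orders. These configurations form a basis of the Hopf algebra $\calc_r$ of colored permutations \cite{MR,NT}. The coproduct sums over all cuts by a vertical line. The product places the second configuration above the first and sums over all horizontal interleavings. The case $r=2$ is the Hopf algebra of \textit{signed permutations} \cite{BH}.

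For $a=2$, a step of the chain places the points in the unit square, with uniform order statistics as $x$-coordinates, and applies the baker's map $(x,y)\mapsto(2x \bmod 1,\,(y+\lfloor 2x\rfloor)/2)$. The horizontal order alone undergoes a riffle shuffle \cite{BD}.
\end{example}

The first result concerns the spectrum. For every $\calh$, the polynomial
\begin{equation}\label{eqM}
M_n(t)=\prod_{l=1}^n(t-a^l)^{n-l+1}
\end{equation}
annihilates $\Psi^a$ on $\calh_n$, and the eigenbases of \cite{DPR} extend to bases of generalized eigenvectors (Theorem~\ref{thmspec}). No exponent in \eqref{eqM} can be lowered (Theorems~\ref{thmsticky} and~\ref{thmsigned}).

The second and main result gives rates of convergence that do not depend on the algebra. If $K$ is any Hopf-power chain of degree $n\geq3$, and $\pi_x$ is its limit law from the state $x$, then
\begin{equation*}
\|K^k(x,\cdot)-\pi_x\|_{\tv}\leq\frac{C\,k\,n^2\log n}{a^{k-1}},
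\qquad
\sep_x(k)\leq\frac{9\,k\,n^3}{a^{k-1}},
\end{equation*}
where $C$ is an absolute constant (Theorem~\ref{thmrates}). The number of states plays no role. The two examples, together with the rock-breaking chain of \cite{DPR}, show that the factor $k$ and the exponents $2$ and $3$ are all needed.

\begin{example}[The sticky card]
With $n$ cards, the chain of Example~\ref{ex11} has $\binom{n+1}2$ states. For each $0\leq j\leq n-1$ it has a single Jordan block with eigenvalue $a^{-j}$, of size $j+1$. For fixed $n\geq2$, its distance to stationarity from the worst start is therefore of exact order $ka^{-k}$.
\end{example}

\begin{example}[The baker's map]
Take $n$ points with distinct colors in Example~\ref{ex12}. After $(2+o(1))\log_an$ steps, the chain is close in total variation to the uniform law on $(n!)^2$ states. Its separation stays near $1$ for longer, and has a cutoff at $3\log_an$. A commutative or cocommutative algebra never needs more than $2\log_an+O(1)$ steps in either distance.
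\end{example}

Section~\ref{sec2} fixes notation. Section~\ref{sec3} proves the general theorems. Sections~\ref{sec4} and~\ref{sec5} treat the two examples, and Section~\ref{sec6} compares them with the commutative case and says what is left open.

Two notes on earlier work. On the algebraic side, Pang \cite{P1,P2} constructed the chains in the generality used here, described their stationary distributions, and gave eigenbasis algorithms for commutative or cocommutative $\calh$. For arbitrary $\calh$, Aguiar and Lauve \cite{AL} found the characteristic polynomial of $\Psi^a$. Li and Zhou \cite{LZ} triangularized the $\Psi^a$ simultaneously and exhibited a Jordan block of size two. Theorem~\ref{thmspec} is a short further step along the filtration method of \cite{AL}; the new point is that it is sharp. Aguiar and Lauve also proved that the antipode $\ap$ satisfies $(\ap^2-\iota)^n=0$ on $\calh_n$, and reported computations suggesting that signed permutations need the exponent $n$ \cite[Prop.~7 and the remark after it]{AL}. Theorem~\ref{thmsigned} proves this. The algebra $\cala$ extends a degree two example of Grinberg \cite{G1}. The block sizes $j+1$ were suggested by the generalized spectrum of the baker's map \cite{HS}.

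On the probabilistic side, the birthday argument gives the bound $2\log_2n$ for riffle shuffles \cite{AD} and for rock-breaking \cite[Sec.~4]{DPR}. We know of no earlier mixing bound that covers all Hopf-power chains. The starting point here, Lemma~\ref{lemrev}, is a probabilistic form of a special case of Grinberg's composition formula \cite{G2}. It leads to patterns in the digit-reversal permutation, whose small discrepancy is classical \cite[Ch.~2]{Ma}. Cooper \cite{Co} showed that small discrepancy makes patterns of a fixed length equidistributed. We need patterns whose length is nearly $\delta^{-1/2}$, where $\delta$ is the discrepancy, and Theorem~\ref{thmpattern} supplies this.

\section{Background}\label{sec2}

This section collects the definitions and the known results that will be used. Throughout, $C$ denotes an absolute constant whose value may change from line to line, and $\iota$ is the identity map.

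\subsection{Markov chains}

Let $K$ be a transition matrix on a finite set, and suppose that $K^k(x,\cdot)\to\pi_x$. The two distances of interest are
\begin{equation*}
\|K^k(x,\cdot)-\pi_x\|_{\tv}=\frac12\sum_y|K^k(x,y)-\pi_x(y)|,
\qquad
\sep_x(k)=\max_{y:\,\pi_x(y)>0}\left(1-\frac{K^k(x,y)}{\pi_x(y)}\right).
\end{equation*}
Since $\pi_xK=\pi_x$, both are non-increasing in $k$.

\subsection{Hopf algebras}\label{sec22}

All Hopf algebras are real, graded and connected, with each $\calh_n$ finite-dimensional. The $l$-fold product and coproduct are $m^{[l]}$ and $\Delta^{[l]}$. From now on write $\Psi$ for $\Psi^a$, so that $\Psi^k$ means the $k$th iterate.

For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$ of $n$, let $\Delta_\alpha$ be the component of $\Delta^{[l]}$ in $\calh_{\alpha_1}\otimes\dots\otimes\calh_{\alpha_l}$. Let $\sigma\in S_l$ act on tensors by moving factor $i$ to position $\sigma(i)$. As in \cite{G2}, consider the operators
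\begin{equation*}
\Phi_{\alpha,\sigma}=m^{[l]}\,\sigma\,\Delta_\alpha:\calh_n\to\calh_n .
\end{equation*}
Two facts are quoted.
\begin{itemize}
\item \textit{Takeuchi's formula} \cite{Ta}. On $\calh_n$, the antipode is $\ap=\sum_\alpha(-1)^{l(\alpha)}\Phi_{\alpha,\mathrm{id}}$, where $l(\alpha)$ is the number of parts.
\item \textit{The strong symmetrization lemma} \cite[Th.~3.13]{DPR}. Suppose that $\calh$ is cocommutative and that $y_1,y_2,\dots$ is a basis of its primitive elements. Then the sums $\sum_{\sigma\in S_l}y_{i_{\sigma(1)}}\cdots y_{i_{\sigma(l)}}$, with $l\geq0$ and $i_1\leq\dots\leq i_l$, form a basis of $\calh$. Each is an eigenvector of $\Psi$ with eigenvalue $a^l$.
\end{itemize}

The chains are constructed as in \cite[Ch.~4]{P1}. A \textit{state space basis} is a homogeneous basis $\calb=\bigcup_n\calb_n$, with $\calb_0=\{1\}$, in which $m$ and $\Delta$ have non-negative coefficients and which contains no primitive element of degree greater than one. For $x\in\calh_n$, let $\eta(x)$ be the sum of the coefficients of $\Delta_{1^n}(x)$ in the basis $\calb_1^{\otimes n}$. Coassociativity gives $\eta^{\otimes l}\Delta_\alpha=\eta$, so $\eta>0$ on $\calb$ by induction on the degree. Multiplicativity of $\Delta$ gives $\eta(x_1\cdots x_l)=\binom n\alpha\prod_i\eta(x_i)$ for $x_i\in\calh_{\alpha_i}$. Hence $\eta\,\Phi_{\alpha,\sigma}=\binom n\alpha\eta$ and $\eta\,\Psi=a^n\eta$ on $\calh_n$. Writing $[y]$ for the coefficient of $y$, it follows that
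\begin{equation*}
K(x,y)=\frac{\eta(y)}{a^n\eta(x)}\,[y]\Psi(x),
\qquad
K_{\alpha,\sigma}(x,y)=\frac{\eta(y)}{\binom n\alpha\eta(x)}\,[y]\Phi_{\alpha,\sigma}(x)
\end{equation*}
are transition matrices on $\calb_n$. The first is the \textit{Hopf-power chain} of degree $n$. Its limit law will turn out to be
\begin{equation}\label{eqpi}
\pi_x=\frac1{n!}\sum_{\sigma\in S_n}K_{1^n,\sigma}(x,\cdot).
\end{equation}

\subsection{Permutons and patterns}

A \textit{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Every permuton here has a density, written $1+g$. Put $D(x,y)=\int_0^x\!\int_0^yg$. We say that $\mu$ has \textit{discrepancy at most $\delta$} if $|D|\leq\delta$ everywhere. In that case the measure of any axis-parallel rectangle is within $4\delta$ of its area.

Points $(x_p,y_p)$, $1\leq p\leq n$, in general position have horizontal ranks $I=(i_p)$ and vertical ranks $J=(j_p)$. Their \textit{pattern} is the permutation $\tau$ with $\tau(i_p)=j_p$. For independent points with law $\mu$, set
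\begin{equation*}
L(I,J)=(n!)^2\,\Prob\{\text{the ranks are }(I,J)\}=n!\,\Prob\{\text{the pattern is }\tau\}.
\end{equation*}
Let $\Omega(I,J)\subset[0,1]^{2n}$ be the set of $n$-tuples of points with ranks $(I,J)$. Expanding the product of the densities gives
\begin{equation}\label{eqL}
L=\sum_{S\subseteq\{1,\dots,n\}}v_S,
\qquad
v_S(I,J)=(n!)^2\int_{\Omega(I,J)}\prod_{p\in S}g(x_p,y_p).
\end{equation}
Here $v_\emptyset=1$, and $v_S(I,J)$ depends only on the ranks of the elements of $S$.

\section{Theory}\label{sec3}

\subsection{Introduction}

Nothing in this section assumes that $\calh$ is commutative, cocommutative or free. Section~\ref{sec32} describes the generalized eigenspaces. Section~\ref{sec33} writes $K^k$ as a mixture whose weights are the same for all $\calh$. Section~\ref{sec34} deduces the rates of convergence from a theorem on patterns, which is proved in Sections~\ref{sec35} and~\ref{sec36}.

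\subsection{Generalized eigenvectors}\label{sec32}

Fix $n\geq1$. For $1\leq l\leq n$, let $e_l(t)$ be a polynomial congruent to $1$ modulo $(t-a^l)^{n-l+1}$ and to $0$ modulo $(t-a^{i})^{n-i+1}$ for every other $1\leq i\leq n$. Let $\calh_+=\bigoplus_{i>0}\calh_i$. The Hopf algebra $\gr\calh=\bigoplus_j\calh_+^j/\calh_+^{j+1}$ is generated by the primitive elements in $\calh_+/\calh_+^2$, so it is cocommutative. Choose homogeneous $y_1,y_2,\ldots\in\calh$ whose leading terms form a basis of the primitive elements of $\gr\calh$.

\begin{thm}[Generalized eigenbasis]\label{thmspec}
On $\calh_n$ we have $M_n(\Psi)=0$. The vectors
\begin{equation*}
e_l(\Psi)\sum_{\sigma\in S_l}y_{i_{\sigma(1)}}\cdots y_{i_{\sigma(l)}},
\qquad i_1\leq\dots\leq i_l,\quad \sum_j\deg y_{i_j}=n,
\end{equation*}
form a basis of the generalized $a^l$-eigenspace.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
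\item For the chain $K$, the theorem says that the eigenvalue $a^{-j}$ has Jordan blocks of size at most $j+1$, whatever the degree.
\item If $\calh$ is a free associative algebra, the $y_i$ may be taken to be the standard bracketings of the Lyndon words in the generators. Each vector is then a symmetrized product of bracketings plus longer words. This is the triangular form of \cite[Th.~3.16]{DPR}, now without cocommutativity.
\end{enumerate}
\end{rems}

The proof also yields the following statement, which transfers lower bounds from one algebra to another. Set $M_0=1$.

\begin{lemma}[Transfer]\label{lemtransfer}
Let $F$ be either $\varphi(\Psi)$, where the polynomial $\varphi$ is a multiple of $M_{n-1}$, or $(\ap^2-\iota)^{n-1}$. There is an element $z\in\real S_n$, independent of $\calh$, such that $F=m^{[n]}z\,\Delta_{1^n}$ on $\calh_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmspec} and Lemma~\ref{lemtransfer}]
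Let $\alpha$ have $l$ parts. To compute $\Psi\Phi_{\alpha,\sigma}$, apply $\Delta^{[a]}$ to each of the $l$ pieces, separate the terms by degree, and discard factors of degree zero. The terms in which no piece is broken correspond to the maps $f:\{1,\dots,l\}\to\{1,\dots,a\}$. By coassociativity,
\begin{equation}\label{eqcomp}
\Psi\Phi_{\alpha,\sigma}=\sum_f\Phi_{\alpha,s_f\sigma}+(\text{terms }\Phi_{\beta,\tau}\text{ with more than $l$ parts}),
\end{equation}
where $s_f$ sorts the positions by their $f$-values and keeps ties in order. The list of terms does not depend on $\calh$.

Let $V$ be the vector space with a basis of formal symbols $[\alpha,\sigma]$, and let $V_l$ be the span of the symbols with at least $l$ parts. Then \eqref{eqcomp} defines a linear map $\psi$ of $V$. On $V_l/V_{l+1}$ it acts as left multiplication by $\sum_fs_f\in\real S_l$. This element also gives the action of $\Psi$ on words in $l$ distinct primitive letters of degree one, a faithful representation of $\real S_l$. By the strong symmetrization lemma it is annihilated by $Q_l(t)=\prod_{i=1}^l(t-a^i)$. Thus $Q_l(\psi)V_l\subseteq V_{l+1}$.

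Since $M_l=Q_1\cdots Q_l$, we obtain $M_{n-1}(\psi)V\subseteq V_n$ and $M_n(\psi)=0$. Apply these to the symbol $[(n),\mathrm{id}]$, which represents $\iota$. This proves $M_n(\Psi)=0$ and the first case of the lemma.

For the second case, use Takeuchi's formula twice, together with the fact that $\ap$ reverses products. In each degree, $\ap^2$ is $\iota$ plus a universal combination of terms with at least two parts. As $\ap^2$ is multiplicative, $(\ap^2-\iota)\Phi_{\alpha,\sigma}$ is a universal combination of terms with more parts than $\alpha$. Iterate this $n-1$ times, starting from $\iota$.

Finally, $\Psi$ preserves the powers of $\calh_+$ and induces the Hopf power of $\gr\calh$. By the strong symmetrization lemma, the leading terms of the symmetrized products form an eigenbasis of $(\gr\calh)_n$. Applying $e_l(\Psi)$ does not change these leading terms. So the vectors of the theorem, taken over all $l$, form a basis of $\calh_n$. Each lies in the stated generalized eigenspace, because $e_l(\Psi)$ is the projection onto it.
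\end{proof}

\subsection{Digit reversal}\label{sec33}

Let $w_1,\dots,w_n$ be independent uniform strings in $\{0,\dots,a-1\}^k$. List their distinct values in lexicographic order, and let $\alpha$ record the multiplicities. Let $\sigma(i)$ be the rank of the $i$th value in \textit{colexicographic} order, which compares last digits first. The next lemma is the substitute for the power rule.

\begin{lemma}\label{lemrev}
For every Hopf-power chain of degree $n$, we have $K^k=\E\,K_{\alpha,\sigma}$.
\end{lemma}

\begin{proof}
Write $\Delta^{[a^k]}(x)=\sum\bigotimes_wx_w$, with the strings $w$ of length $k$ in lexicographic order. We claim that $\Psi^k(x)=\sum\prod_wx_w$, with the product in colexicographic order. For $k=1$ this is the definition. Applying $\Psi$ once more splits each $x_w$ into $x_{w0}\otimes\dots\otimes x_{w(a-1)}$, which preserves the lexicographic indexing of the coproduct. The new pieces are multiplied in order of their last digit, and then in the previous order. This proves the claim by induction.

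Now separate the terms according to the degrees of the $x_w$ and discard the factors of degree zero. Each choice of degrees contributes one operator $\Phi_{\alpha,\sigma}$. The same numbers occur as the multiplicities of $w_1,\dots,w_n$ with probability $\binom n\alpha a^{-nk}$. Hence $a^{-nk}\Psi^k=\E\big[\Phi_{\alpha,\sigma}/\binom n\alpha\big]$. Rescale by $\eta$.
\end{proof}

Let $\mu_k$ be the law of the point
\begin{equation}\label{eqpoint}
\big(0.d_1d_2\dots d_k+a^{-k}U,\ \ 0.d_kd_{k-1}\dots d_1+a^{-k}U'\big),
\end{equation}
where the expansions are in base $a$, and the digits $d_i$ and the variables $U,U'\in[0,1]$ are independent and uniform. The following bound is classical; a proof is included for completeness.

\begin{lemma}\label{lemdisc}
The permuton $\mu_k$ has discrepancy at most $ka^{1-k}$.
\end{lemma}

\begin{proof}
In the second coordinate, replace $d_k,d_{k-1},\dots,d_1$ one at a time by fresh independent digits. This turns $\mu_k$ into Lebesgue measure. Fix $x_0,y_0$ and consider the replacement of $d_j$, conditionally on all the other variables. The probability of $[0,x_0]\times[0,y_0]$ can change only if both inequalities depend on the digit in question. For this, the first $j-1$ digits of the first coordinate must agree with those of $x_0$, and the first $k-j$ digits of the second coordinate with those of $y_0$. These $k-1$ digits are independent, so each replacement changes the probability by at most $a^{1-k}$.
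\end{proof}

\subsection{Rates of convergence}\label{sec34}

\begin{thm}[Universal rates]\label{thmrates}
Let $\calh$ be a graded connected Hopf algebra with a state space basis, and let $K$ be its $a$th Hopf-power chain of degree $n\geq3$. Define $\pi_x$ by \eqref{eqpi}. For all $x\in\calb_n$ and $k\geq1$,
\begin{align}
\|K^k(x,\cdot)-\pi_x\|_{\tv}&\leq C\,k\,a^{1-k}\,n^2\log n,\label{eqtv}\\
\sep_x(k)&\leq 9\,k\,a^{1-k}\,n^3.\label{eqsep}
\end{align}
\end{thm}

\begin{thm}[Long patterns]\label{thmpattern}
There are absolute constants $C$ and $\lambda_0>0$ with the following property. Let $\mu$ be a permuton with a density and with discrepancy at most $\delta$. Let $n\geq3$, and put $\lambda=\delta n^2\log n$. If $\lambda\leq\lambda_0$, then
\begin{equation*}
\frac1{(n!)^2}\sum_{I,J}\big(L(I,J)-1\big)^2\leq C\lambda^2 .
\end{equation*}
Consequently, for every value of $\lambda$, the pattern of $n$ independent points from $\mu$ is within $C\lambda$ of uniform in total variation.
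\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item Let $c\geq0$. The total variation distance is at most $C(1+c)a^{1-c}$ once $k\geq2\log_an+2\log_a\log n+c$. The same bound holds for separation once $k\geq3\log_an+\log_a\log n+c$.
\item One might try a birthday argument, waiting until the first halves of the strings are distinct and so are the second halves. This takes $4\log_an$ steps. Replacing the points by uniform points one at a time gives $3\log_an$, which is the truth for separation. The constant $2$ comes from the cancellation in Theorem~\ref{thmpattern}.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem~\ref{thmrates}, assuming Theorem~\ref{thmpattern}]
Put $\delta=ka^{1-k}$. Use \eqref{eqpoint} to turn $w_1,\dots,w_n$ into independent points with law $\mu_k$, and let $\tau$ be their pattern. If the strings are distinct, then $\alpha=1^n$ and $\sigma=\tau$. By Lemma~\ref{lemrev} and \eqref{eqpi}, the left side of \eqref{eqtv} is at most $\binom n2a^{-k}$ plus the total variation distance of $\tau$ from uniform. Lemma~\ref{lemdisc} and Theorem~\ref{thmpattern} now give \eqref{eqtv}.

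For separation, define
\begin{equation}\label{eqq}
q_n=\min_{I,J}\ (n!)^2\,\Prob\{\text{the strings are distinct and the ranks are }(I,J)\}.
\end{equation}
Lemma~\ref{lemrev} gives $K^k(x,\cdot)\geq q_n\pi_x$, so $\sep_x(k)\leq1-q_n$. We may assume that $9\delta n^3\leq1$.

Consider $n'\leq n$ independent points, each with law either $\mu_k$ or Lebesgue measure. Let $B$ be the maximum of $(n'!)^2\,\Prob\{\text{the ranks are }(I,J)\}$ over all such choices and all $(I,J)$. Given all the points but one, the positions of the last point that produce given ranks form a rectangle. This rectangle is empty unless the other points are in the right relative orders. So changing the law of one point changes the probability by at most $4\delta B/((n'-1)!)^2$. It follows that
\begin{equation*}
\big|(n'!)^2\,\Prob\{\text{the ranks are }(I,J)\}-1\big|\leq4\delta n^3B .
\end{equation*}
Hence $B\leq2$ and $L\geq1-8\delta n^3$.

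If the ranks are $(I,J)$ and the strings are not distinct, then two points with consecutive horizontal ranks have the same string. For each of these $n-1$ pairs, that event has probability at most $a^{-k}B/((n-1)!)^2$. Therefore $q_n\geq1-8\delta n^3-2n^3a^{-k}\geq1-9\delta n^3$.
\end{proof}

\subsection{The smoothing lemma}\label{sec35}

This subsection bounds a single term $v_S$ of \eqref{eqL}. Put $\varepsilon=\delta n^2$. Integrating out one point produces a factor $\varepsilon$. There is a further gain if no other element of $S$ has a nearby rank, because the law of an order statistic changes slowly with its index.

Fix ranks $(I,J)$ and sets $P\subseteq S$. A \textit{horizontal run} is a maximal subset of $P$ whose horizontal ranks are consecutive integers; \textit{vertical runs} are defined in the same way. Let $v_{S,P}(I,J)$ be the average of $v_S$ over all ways of permuting the horizontal ranks within horizontal runs and the vertical ranks within vertical runs. For $p\in S$, let $d_p^S$ be the distance from $i_p$ to the set $\{0,n+1\}\cup\{i_q:q\in S,\ q\neq p\}$. Define $e_p^S$ similarly from $J$.

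\begin{lemma}[Smoothing]\label{lemsmooth}
If $\varepsilon\leq1$ and $S\neq\emptyset$, then
\begin{equation*}
|v_{S,P}(I,J)|\leq C^{|S|}\prod_{p\in P}\frac{\varepsilon}{(d_p^Se_p^S)^{1/2}} .
\end{equation*}
\end{lemma}

The proof needs an estimate for the gamma densities $\gamma_c(t)=t^{c-1}e^{-t}/(c-1)!$, where $c\geq1$ is an integer and $\gamma_c(t)=0$ for $t\leq0$. Write $\nabla\gamma_c=\gamma_{c+1}-\gamma_c$. For a function $f$ on $\real$ and an integer $z$, let $f^\sharp(z)=\sup_{|t-z|\leq1}|f(t)|$.

\begin{lemma}\label{lemgamma}
For $\kappa\in\{0,1,2\}$, we have $\|(\nabla^\kappa\gamma_c)^\sharp\|_{\ell^1}\leq Cc^{-\kappa/2}$ and $\|(\nabla^\kappa\gamma_c)^\sharp\|_{\ell^\infty}\leq Cc^{-(\kappa+1)/2}$.
\end{lemma}

\begin{proof}
For $t>0$, put $w=|t-c|/\sqrt c$ and $y=|\sqrt t-\sqrt{c-1}|$. Then $w\leq(1+y)^2$. Also $\gamma_c(t)\leq c^{-1/2}e^{-y^2}$. This is an equality for $c=1$; for $c\geq2$ it follows from Stirling's formula and the inequality $\log s\leq s-1$ at $s=\sqrt{t/(c-1)}$. The identities
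\begin{equation*}
\nabla\gamma_c(t)=\frac{t-c}c\,\gamma_c(t),
\qquad
\nabla^2\gamma_c(t)=\frac{(t-c)^2-2(t-c)-c}{c(c+1)}\,\gamma_c(t)
\end{equation*}
give $|\nabla^\kappa\gamma_c(t)|\leq c^{-\kappa/2}(1+w)^\kappa\gamma_c(t)\leq Cc^{-(\kappa+1)/2}(1+w)^{-2}$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemsmooth}]
Write $s=|S|$ and $\nu=n-|P|$, and drop the superscript $S$. If $\nu=0$, then $v_{S,P}=(\int g)^n=0$, so assume that $\nu\geq1$.

\textit{Step 1: integrating out $P$.} Let $X_1<\dots<X_\nu$ and $Y_1<\dots<Y_\nu$ be two independent sets of uniform order statistics. Put $X_0=Y_0=0$ and $X_{\nu+1}=Y_{\nu+1}=1$. For $p\in S$, let $u_p=\#\{q\notin P:i_q\leq i_p\}$, and define $u_p'$ similarly from $J$.

The union of the regions $\Omega$ that enter the average $v_{S,P}$ has a simple description. The $\nu$ points outside $P$ are in their prescribed orders. If $X$ and $Y$ are their sorted coordinates, each $p\in P$ ranges freely over $[X_{u_p},X_{u_p+1}]\times[Y_{u'_p},Y_{u'_p+1}]$. The integral of $g$ over this rectangle is the alternating sum of $D$ at its corners. Since $n!/\nu!\leq n^{|P|}$,
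\begin{equation}\label{eqcorners}
|v_{S,P}|\leq n^{2|P|}\,\Bigg|\sum_{\omega,\omega'\in\{0,1\}^P}(-1)^{|\omega|+|\omega'|}\,
\E\bigg[\prod_{p\in P}D(X_{u_p+\omega_p},Y_{u'_p+\omega'_p})\prod_{q\in S\setminus P}g(X_{u_q},Y_{u'_q})\bigg]\Bigg| .
\end{equation}

\textit{Step 2: moving differences onto the densities.} Let $G=\{p\in P:d_p\geq4\}$ and $G'=\{p\in P:e_p\geq4\}$. Fix $\omega$ outside $G$ and $\omega'$ outside $G'$; there are at most $4^s$ choices. Let $h_1<\dots<h_r$ be the distinct indices in $[1,\nu]$ of the variables $X$ that occur in a term of \eqref{eqcorners}. Thus $r\leq s$. Put $h_0=0$, $h_{r+1}=\nu+1$ and $c_l=h_{l+1}-h_l$.

For $p\in G$, the $d_p-1$ ranks on either side of $i_p$ belong to points outside $S$. So, whatever $\omega$ is, the index $u_p+\omega_p$ is at distance at least $d_p-2\geq d_p/2$ from $0$, from $\nu+1$, and from the indices of all other elements of $S$. In particular, neither $r$ nor the assignment of variables to factors depends on the remaining coordinates of $\omega$. The density of $(\nu X_{h_1},\dots,\nu X_{h_r})$ is
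\begin{equation}\label{eqdirichlet}
\frac1{\gamma_{\nu+1}(\nu)}\prod_{l=0}^r\gamma_{c_l}(\xi_{l+1}-\xi_l),
\qquad\xi_0=0,\quad\xi_{r+1}=\nu .
\end{equation}

Let $F(\xi)$ be the alternating sum of \eqref{eqdirichlet} over $(\omega_p)_{p\in G}$, and let $\bar c_l\geq1$ be the least value taken by $c_l$ in this sum. Starting from the values $\bar c_l$, the choice $\omega_p=1$ adds one to the gap on the left of $p$, and $\omega_p=0$ adds one to the gap on its right. So the alternating sum over $\omega_p$ is, up to sign, $\nabla$ on the left gap minus $\nabla$ on the right gap. Hence $F$ is a signed sum of $2^{|G|}$ functions of the form
\begin{equation}\label{eqterm}
\frac1{\gamma_{\nu+1}(\nu)}\prod_{l=0}^r\nabla^{\kappa_l}\gamma_{\bar c_l}(\xi_{l+1}-\xi_l),
\qquad\text{with }\kappa_l\leq2\text{ and }\prod_l\bar c_l^{\,-\kappa_l/2}\leq\prod_{p\in G}(2/d_p)^{1/2}.
\end{equation}

For a function $f$ on $\real^r$, let $\|f\|_*=\sum_{z\in\mathbb{Z}^r}\sup_{z+[0,1]^r}|f|$. The norm of the product in \eqref{eqterm} is at most the value at $\nu$ of the convolution of the sequences $(\nabla^{\kappa_l}\gamma_{\bar c_l})^\sharp$. Since $\bar c_l\geq\max(1,c_l-2)\geq c_l/3$, some $\bar c_l$ is at least $\nu/(3s+3)$. Use the $\ell^\infty$ bound of Lemma~\ref{lemgamma} for that factor, and the $\ell^1$ bound for the others. As $\gamma_{\nu+1}(\nu)\geq1/(e\sqrt\nu)$, the powers of $\nu$ cancel, and
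\begin{equation*}
\|F\|_*\leq C^s\prod_{p\in G}d_p^{-1/2}\leq(2C)^s\prod_{p\in P}d_p^{-1/2}.
\end{equation*}
The vertical coordinates give a function $F'(\xi')$ satisfying the same bound with $e_p$ in place of $d_p$.

\textit{Step 3: the remaining factors.} The partial sum of \eqref{eqcorners} under consideration is the integral of $F(\xi)F'(\xi')$ against the product of the factors $D$ and $g$, evaluated at coordinates of $\xi/\nu$ and $\xi'/\nu$. Split the domain into unit cubes. Each factor $D$ is at most $\delta$ in absolute value. Different factors $g$ involve disjoint pairs of variables, and the mean of $|g|\leq(1+g)+1$ over a square of side $1/\nu$ is at most $2+4\delta\nu^2\leq6$. So the integral is at most $\delta^{|P|}6^s\|F\|_*\|F'\|_*$ in absolute value. Substituting in \eqref{eqcorners} proves the lemma.
\end{proof}

\subsection{The second moment}\label{sec36}

In this subsection $I$ and $J$ are independent and uniform. Let $T$ be a set of $t\geq1$ labels, and put $\theta=t/n$. The horizontal ranks of $T$, together with $0$ and $n+1$, have successive gaps $c_0,\dots,c_t$. These gaps are uniform over the $\binom nt$ compositions of $n+1$ into $t+1$ parts, and are independent of the horizontal order of $T$.

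\begin{lemma}\label{lemgaps}
Let $n\geq3$, and condition on the horizontal order of $T$. Let $A\subseteq\{1,\dots,t-1\}$, and let $Z\subseteq T$ be a set of labels none of which borders a gap indexed by $A$. Then
\begin{equation*}
\E\bigg[\prod_{l\in A}\mathbf 1\{c_l=1\}\prod_{p\in Z}(d_p^T)^{-1/2}\bigg]\leq C^t\,\theta^{|A|}(\theta\log n)^{|Z|/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Bound $(d_p^T)^{-1/2}$ by the sum of $c_l^{-1/2}$ over the two gaps bordering $p$, and expand. This gives at most $2^t$ products $\prod_lf_l(c_l)$, in which each $f_l(c)$ is one of
\begin{equation*}
1,\qquad c^{-1/2},\qquad c^{-1},\qquad\mathbf 1\{c=1\}.
\end{equation*}
Give these the weights $\beta_l=1$, $(\theta\log n)^{1/2}$, $\theta\log n$ and $\theta$ respectively. Then $\prod_l\beta_l=\theta^{|A|}(\theta\log n)^{|Z|/2}$. In each of the four cases,
\begin{equation*}
\sum_{c=1}^nf_l(c)e^{-\theta c}\leq C\beta_l/\theta,
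\qquad\text{and}\qquad
f_l(c)\leq C\beta_l\quad\text{for }c\geq1/(2\theta).
\end{equation*}
Every composition has a part $c_{l^*}\geq(n+1)/(t+1)\geq1/(2\theta)$, and is determined by $l^*$ and its other parts. Use the second bound for $l^*$. Then insert the factor $e^{2t}\prod_{l\neq l^*}e^{-\theta c_l}\geq1$ and sum freely over the other $t$ parts. The sum of $\prod_lf_l(c_l)$ over all compositions is thus at most $C^t\theta^{-t}\prod_l\beta_l$. Divide by $\binom nt\geq\theta^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpattern}]
Assume that $\lambda\leq1$, so that $\varepsilon\leq1$. By \eqref{eqL}, $\E(L-1)^2$ is the sum of $\E[v_Sv_{S'}]$ over non-empty $S$ and $S'$. Fix such a pair, and let $T=S\cup S'$. We will show that
\begin{equation}\label{eqclaim}
|\E[v_Sv_{S'}]|\leq(C\theta)^t\,\lambda^{\max(2,\,t/5)}.
\end{equation}
At most $3^t\binom nt\leq(3e/\theta)^t$ pairs have $|T|=t$. So \eqref{eqclaim} gives $\E(L-1)^2\leq\sum_{t\geq1}C^t\lambda^{\max(2,t/5)}$, which is $O(\lambda^2)$ for small $\lambda$. The total variation bound follows from the Cauchy--Schwarz inequality when $\lambda\leq\lambda_0$, and is trivial otherwise.

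\textit{Step 1: choosing the points to integrate out.} Given $(I,J)$, form a multigraph $\Gamma$ on $T$. Join $p$ and $q$ by a horizontal edge if $|i_p-i_q|=1$, and by a vertical edge if $|j_p-j_q|=1$. All degrees are at most $4$. Let $z$ be the number of components that are trees, where a double edge counts as a cycle. Then $\Gamma$ has at least $t-z$ edges.

We choose sets $P\subseteq S$ and $P'\subseteq S'$ by a fixed rule depending only on $\Gamma$ and the directions of its edges. In each tree component we also place two \textit{marks}. A mark consists of a vertex together with a direction in which that vertex has no edge.
\begin{enumerate}
\item An isolated vertex is marked in both directions. It goes into $P$ if it lies in $S$, and into $P'$ otherwise.
\item In a tree with at least three vertices, choose two leaves. They are not adjacent. Each is marked in the direction in which it has no edge, and goes into $P$ if it lies in $S$, and into $P'$ otherwise.
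\item In a tree with two vertices, both are marked in the direction in which they have no edge. If possible, one goes into $P$ and the other into $P'$. Otherwise, both lie in $S\setminus S'$ or both lie in $S'\setminus S$. In that case call them \textit{twins}, and put both into $P$ or both into $P'$ accordingly.
\end{enumerate}
Next enlarge $P$, one vertex at a time, by vertices of $S$ with no neighbor in $P$, for as long as possible. Enlarge $P'$ within $S'$ in the same way. Then $|P|\geq|S|/5$ and $|P'|\geq|S'|/5$, so
\begin{equation}\label{eqP}
|P|+|P'|\geq\max(2,\,t/5,\,z).
\end{equation}
The only edges inside $P$, or inside $P'$, are those joining twins.

\textit{Step 2: averaging over the twins.} Exchanging the two consecutive ranks of a pair of twins does not change $\Gamma$. These exchanges therefore divide the pairs $(I,J)$ into orbits on which $P$ and $P'$ are constant. An exchange within $S\setminus S'$ does not affect $v_{S'}$, and an exchange within $S'\setminus S$ does not affect $v_S$. The twins are exactly the runs of $P$ and $P'$ with more than one element. So the mean of $v_Sv_{S'}$ over an orbit is $v_{S,P}\,v_{S',P'}$, and
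\begin{equation*}
\E[v_Sv_{S'}]=\E[v_{S,P}\,v_{S',P'}].
\end{equation*}

\textit{Step 3: summing.} Let $Z$ and $Z'$ be the sets of vertices marked horizontally and vertically, so that $|Z|+|Z'|=2z$. The distances $d_p$ and $e_p$ can only decrease when $S$ or $S'$ is replaced by $T$. Lemma~\ref{lemsmooth} therefore gives
\begin{equation*}
|v_{S,P}\,v_{S',P'}|\leq C^t\varepsilon^{|P|+|P'|}\prod_{p\in Z}(d_p^T)^{-1/2}\prod_{p\in Z'}(e_p^T)^{-1/2}.
\end{equation*}
Condition on the horizontal and vertical orders of $T$. The graph $\Gamma$ is then determined by the sets $A,A'\subseteq\{1,\dots,t-1\}$ of horizontal and vertical gaps equal to one, and it has $|A|+|A'|$ edges. Apply Lemma~\ref{lemgaps} in each direction. Each of the at most $4^t$ choices of $(A,A')$ contributes at most
\begin{equation*}
C^t\,\varepsilon^{|P|+|P'|}\,\theta^{|A|+|A'|+z}(\log n)^z\leq C^t\theta^t\lambda^{\max(2,\,t/5)},
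\end{equation*}
by \eqref{eqP} and the inequality $|A|+|A'|+z\geq t$. This proves \eqref{eqclaim}.
\end{proof}

\section{A free associative algebra and the sticky card}\label{sec4}

This section finds the Jordan form of the chain in Example~\ref{ex11}. In terms of $c(y)=\sum_jc_jy^j$, the coproduct \eqref{eqsticky} reads
\begin{equation}\label{eqskew}
\Delta c(y)=c(y)\otimes1+e^{yb}\otimes c(y).
\end{equation}
This is coassociative because $e^{yb}$ is grouplike. The words form a state space basis of $\cala$. Let $W_n\subset\cala_n$ be the span of the words that contain exactly one letter $c_j$.

\begin{thm}\label{thmsticky}
For each $1\leq l\leq n$, the operator $\Psi$ on $W_n$ has exactly one Jordan block with eigenvalue $a^l$, and its size is $n-l+1$. Moreover, $(\ap^2-\iota)^{n-1}\neq0$ on $W_n$.
\end{thm}

\begin{example}
Take $n=a=2$ and order the states as $bc_0,\ c_0b,\ c_1$. Then
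\begin{equation*}
K=\begin{pmatrix}3/4&1/4&0\\1/4&3/4&0\\1/2&0&1/2\end{pmatrix},
\qquad
K^k(c_1,bc_0)-K^k(c_1,c_0b)=k\,2^{-k}.
\end{equation*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmsticky}]
Identify $W_n$ with $\real[s,t]/(s,t)^n$ by sending $b^ic_{n-1-i-j}b^j$ to $s^it^j$. Consider the terms of $\Delta^{[a]}$ in which the marked card lands in tensor factor $i+1$. A loose blank ends to the left of the marked card if it lands in one of the $i$ earlier factors, and to the right if it lands in one of the $a-1-i$ later ones. Otherwise it stays on its own side. By \eqref{eqskew}, the blanks that come loose contribute $e^{is}$. Thus
\begin{equation*}
\Psi f(s,t)=\sum_{i=0}^{a-1}e^{is}f\big(s+is+(a-1-i)t,\ t+is+(a-1-i)t\big).
\end{equation*}
Change variables to $z=(s+t)/2$ and $u=s-t$, and put $\kappa_i=i-(a-1)/2$. Then
\begin{equation*}
\Psi f(z,u)=\sum_{i=0}^{a-1}e^{i(z+u/2)}f(az+\kappa_iu,\,u).
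\end{equation*}
In particular, $\Psi$ commutes with multiplication by $u$.

Expand the exponential to write $\Psi=T_0+T_1+\cdots$, where $T_j$ raises the degree of a polynomial by $j$. The map $T_0$ is triangular on the monomials, with diagonal entry $a^l$ at $z^{l-1}u^j$. So the eigenvalue $a^l$ has multiplicity $n-l+1$. Since $\sum_i\kappa_i=0$, the map $T_0$ is diagonal modulo $u^2$. Hence it has a homogeneous eigenvector $r$, with eigenvalue $a^l$, such that $r\equiv z^{l-1}\pmod{u^2}$.

The lowest homogeneous part of $v=e_l(\Psi)r$ is $r$. The vectors $v,uv,\dots,u^{n-l}v$ are therefore independent, and form a basis of the generalized $a^l$-eigenspace. There is nothing more to prove for $l=n$. For $l<n$, write
\begin{equation*}
\Psi v=(a^l+\beta u+\beta'u^2+\cdots)\,v .
\end{equation*}
Then $(\Psi-a^l)^{n-l}v=\beta^{n-l}u^{n-l}v$, so it suffices to show that $\beta\neq0$.

Let $r'$ be the part of $v$ of degree $l$. Comparing terms of degree $l$ gives $(T_0-a^l)r'+T_1r=\beta ur$. Take the coefficient of $z^{l-1}u$. The first term contributes nothing, because $T_0$ is diagonal modulo $u^2$. Therefore
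\begin{equation*}
\beta=[z^{l-1}u]\sum_{i=0}^{a-1}i\,\Big(z+\frac u2\Big)(az+\kappa_iu)^{l-1}
=\frac{a^l(a-1)}4+\frac{(l-1)\,a^{l-1}(a^2-1)}{12}>0 .
\end{equation*}

For the antipode, \eqref{eqskew} gives $\ap c(y)=-e^{-yb}c(y)$, and so $\ap^2c(y)=e^{-yb}c(y)e^{yb}$. Also $\ap^2b=b$. Thus $\ap^2$ acts on $W_n$ as multiplication by $e^{-u}$, and $(e^{-u}-1)^{n-1}=(-u)^{n-1}\neq0$ in $W_n$.
\end{proof}

For $n\geq2$, the block of size two gives $K^k=\lim_jK^j+ka^{-k}A+O(a^{-k})$ on $W_n$, for some matrix $A\neq0$. So the factor $k$ cannot be removed from \eqref{eqtv}. Since separation dominates total variation, it cannot be removed from \eqref{eqsep} either.

\section{Colored permutations and the baker's map}\label{sec5}

The algebras $\calc_r$ of Example~\ref{ex12} are extremal in two ways. Section~\ref{sec51} shows that two colors already produce the largest possible Jordan blocks. Section~\ref{sec52} shows that $n$ colors produce the largest possible separation, and finds when it drops.

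\subsection{The minimal polynomial and the antipode}\label{sec51}

\begin{thm}\label{thmsigned}
Let $r\geq2$ and $n\geq1$. On the degree $n$ part of $\calc_r$, the minimal polynomial of $\Psi$ is $M_n$, and $\ap^2-\iota$ is nilpotent of order exactly $n$.
\end{thm}

\begin{proof}
The upper bounds are Theorem~\ref{thmspec} and \cite[Prop.~7]{AL}. Let $F$ be $(\ap^2-\iota)^{n-1}$, or $\varphi(\Psi)$ with $\varphi=M_n/(t-a^l)$. We must show that $F\neq0$.

Since $\varphi$ is a multiple of $M_{n-1}$, Lemma~\ref{lemtransfer} gives $F=m^{[n]}z\,\Delta_{1^n}$, with the same $z$ for every Hopf algebra. By Theorem~\ref{thmsticky}, $F\neq0$ on $\cala_n$. As $\dim\cala_1=2$, the element $z$ is non-zero on $(\real^2)^{\otimes n}$, and hence on $(\real^r)^{\otimes n}$.

In $\calc_r$, the map $\Delta_{1^n}$ reads the colors from left to right, so it is onto $(\real^r)^{\otimes n}$. The map $m^{[n]}$ sends a word of colors to the sum of the configurations that show this word from bottom to top, so it is injective on $(\real^r)^{\otimes n}$. Hence $F\neq0$.
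\end{proof}

\subsection{Separation}\label{sec52}

Take $r=n$, and let $x$ be a configuration with $n$ distinct colors. Here $\eta=1$ on the basis, and $\pi_x$ is uniform on the $(n!)^2$ such configurations.

\begin{thm}\label{thmsep}
For every $k\geq1$, this chain has the largest separation among all $a$th Hopf-power chains of degree $n$. If $a$ and $c$ are fixed and $k\leq3\log_an-c$, then
\begin{equation*}
\sep_x(k)\geq1-8a^{-c}-o(1)\qquad\text{as }n\to\infty .
\end{equation*}
Together with \eqref{eqsep}, this gives a separation cutoff at $3\log_an$.
\end{thm}

The idea is to arrange the points in close pairs. Such an arrangement is essentially no more likely under $\mu_k$ than under Lebesgue measure. But when $a^k$ is much smaller than $n^3$, coincidences between strings would make it far more likely, unless $q_n$ were small.

\begin{proof}
Let $y$ be a configuration in which the horizontal order of the colors is the reverse of that in $x$. The operator $\Phi_{\alpha,\sigma}$ preserves the horizontal order within each piece. So $y$ can arise only from $\alpha=1^n$. It arises from exactly one $\sigma$, determined by its vertical order, and then $K_{1^n,\sigma}(x,y)=1/n!$. Every $\sigma$ corresponds to some such $y$. By Lemma~\ref{lemrev}, the general bound $\sep_x(k)\leq1-q_n$ is therefore an equality for this chain. This proves the first assertion.

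By monotonicity we may take $k=\lfloor3\log_an-c\rfloor$. Summing \eqref{eqq} over the ranks of the last point shows that $q_{n-1}\geq q_n$. So, keeping $k$ fixed, we may decrease $n$ to the nearest integer of the form $2w^2$. This changes $n$ by a factor $1+o(1)$. It remains to show that $q_n\leq(8+o(1))a^k/n^3$. For $\mu_k$ we now have $\varepsilon=O(\log n/n)$.

Group the labels into $w^2$ pairs, indexed by $(i,j)\in\{0,\dots,w-1\}^2$. Give the pair $(i,j)$ horizontal position $iw+j$ and vertical position $jw+i$. The positions of two different pairs differ by at least $w-1$ in some direction. Let $\cale$ be the set of ranks $(I,J)$ in which, in each direction, the pair in position $h$ occupies the ranks $2h+1$ and $2h+2$, in either order. Thus $|\cale|=4^{n/2}$. Let $R$ be the mean of $L$ over $\cale$.

\textit{A lower bound for $R$.} Fix one of the pairs, $\{p,q\}$. Suppose that $w_p=w_q$, that the $n-1$ strings other than $w_p$ are distinct, and that their ranks form one of the $4^{n/2-1}$ arrangements obtained from $\cale$ by deleting $p$. Then the ranks of all $n$ points lie in $\cale$. This event has probability at least $a^{-k}4^{n/2-1}q_{n-1}/((n-1)!)^2$. The events for the $n/2$ different pairs are disjoint, so
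\begin{equation}\label{eqR}
R\geq\frac{n^3}{8a^k}\,q_n .
\end{equation}

\textit{An upper bound for $R$.} Let $\ell=\lceil\log^4n\rceil$, and take $n$ so large that $w-1>\ell\geq2$. Say that two pairs \textit{touch} if their positions differ by one in some direction, and are \textit{near} if their positions differ by at most $\ell$ in some direction. No three pairs touch each other. Indeed, two of the three contacts would be in the same direction, and would leave two pairs at distance $2$ in that direction and $1$ in the other.

Split a set $S$ of labels into \textit{clusters}, according to the connected components under nearness of the pairs that meet $S$. In each cluster choose a largest family of pairs no two of which touch. If the cluster meets $r$ pairs, this family has at least $r/5$ members. Let $P$ consist of the elements of $S$ in the chosen pairs. Every run of $P$ lies within a pair, so $v_S$ and $v_{S,P}$ have the same mean over $\cale$. By Lemma~\ref{lemsmooth}, the absolute value of this mean is at most a product of weights, one for each cluster, as follows.
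\begin{itemize}
\item A cluster that meets $r$ pairs and contains at least two elements of $P$ has weight $C^r\varepsilon^{\max(2,r/5)}$. The nearness graph has degree at most $4\ell$, so there are at most $n(C\ell)^{2r}$ such clusters.
\item Suppose that a cluster contains exactly one element $p$ of $P$. Then the partner of $p$ is not in $S$, and the pairs of the cluster all touch each other, so there are at most two of them. There are $O(n)$ such clusters. For all but $O(\ell)$ of them, the pair of $p$ is farther than $\ell$ from both ends of both orders. In that case $\max(d_p^S,e_p^S)\geq\ell$, because two pairs that touch in one direction are at least $w-1$ apart in the other. The weight is then $C\varepsilon\ell^{-1/2}$. The $O(\ell)$ exceptions have weight $C\varepsilon$.
\end{itemize}
The total weight of all possible clusters is therefore
\begin{equation*}
W=O\Big(n\varepsilon\ell^{-1/2}+\ell\varepsilon+n\sum_{r\geq1}(C\ell)^{2r}\varepsilon^{\max(2,r/5)}\Big)=o(1).
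\end{equation*}
A set $S$ is determined by its clusters, so \eqref{eqL} gives $R\leq e^W=1+o(1)$. Combine this with \eqref{eqR}.
\end{proof}

\section{Examples and questions}\label{sec6}

Two further examples show how the chains of \cite{DPR} fit into the general picture.

\begin{example}[Rock-breaking]
For symmetric functions in the elementary basis, the chain is absorbed at the partition $1^n$ \cite[Sec.~4]{DPR}. Start it at $(n)$. In Lemma~\ref{lemrev}, the rocks after $k$ steps have sizes $\alpha_1,\alpha_2,\dots$. Thus
\begin{equation*}
\|K^k((n),\cdot)-\pi_{(n)}\|_{\tv}=\Prob\{\alpha\neq1^n\}\geq1-\exp\Big(-\tbinom n2a^{-k}\Big).
\end{equation*}
This tends to $1$ if $k-2\log_an\to-\infty$. So the constant $2$ in the total variation mixing time cannot be lowered.
\end{example}

\begin{example}[When the birthday bound suffices]
Suppose that $\calh$ is commutative, or cocommutative, or has $\dim\calh_1=1$. Then $K_{1^n,\sigma}$ does not depend on $\sigma$, and Lemma~\ref{lemrev} gives $\sep_x(k)\leq\binom n2a^{-k}$. The factor $k$ and the constant $3$ can appear only when all three conditions fail.
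\end{example}

For fixed $a$, the worst mixing time over all Hopf-power chains of degree $n$ is thus between $2\log_an-O(1)$ and $2\log_an+2\log_a\log n+O(1)$ in total variation. In separation it is between $3\log_an-O(1)$ and $3\log_an+\log_a\log n+O(1)$. We have not determined the coefficient of $\log\log n$ in either case. Nor do we know the best power of $\log n$ in Theorem~\ref{thmpattern}.

\end{document}
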